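\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal E}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Om}{\Omega}
\newcommand{\Fc}{F_{\cos}}
\newcommand{\Fs}{F_{\sin}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ind}{index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An elementary proof of the topological Levinson theorem in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Kellendonk--Richard formula for the
one-dimensional wave operator and of their index theorem, half-bound
states included. It uses neither $K$-theory, nor low energy expansions,
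nor asymptotic completeness, which comes out as a consequence. The
potential only needs a finite first moment.
\end{abstract}

\maketitle

\section{Introduction}

Levinson's theorem recovers the number of bound states of a
Schr\"odinger operator from the phase of its scattering matrix, up to a
correction which depends on the threshold behaviour. Kellendonk and
Richard \cite{KR} showed that on the line it is an index theorem.
Modulo a compact operator, the wave operator is an explicit function of
the scattering operator and of the generator of dilations. Its index is
a winding number along the boundary of a square, and two sides of the
square supply the correction. This covers the $\delta$- and
$\delta'$-interactions, and potentials with
$|v(y)|\leq C(1+|y|)^{-\rho}$, $\rho>5/2$.

The existing proof, detailed in \cite{KR2} and reviewed in \cite{Rich},
has four ingredients. The first is the eigenfunction expansion with
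asymptotic completeness. The second is the low energy analysis of the
scattering matrix \cite{AK}, which is delicate in the presence of a
half-bound state. The third is the compactness of the remainder. This
is quick for $\rho>5/2$, and Inoue \cite{Inoue} reached $\rho>2$ on the
half-line by an iteration scheme. The fourth is an index theorem for a
$C^*$-algebra, derived from the six-term exact sequence and normalized
with the solvable model of \cite{KR06}. For later formulations by means
of index pairings and spectral flow, see \cite{AR,ACLR}.

Here none of these ingredients is imported. The index is found by
counting the orbits of a reflection of $\Z$. The low energy limit is
read off from one Wronskian. The remainder is handled by one application
of Minkowski's inequality, under the first moment condition which was
suspected in \cite{KR2} to be sufficient. Completeness then follows,
because the index is computed without it.

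The Letter is organized as follows. Section \ref{sec-thm} states the
theorem. Sections \ref{sec-top} and \ref{sec-sym} prove the index
formula for a model operator built from an arbitrary path of unitary
matrices with self-adjoint end points. Section \ref{sec-scat} shows that
the wave operator is a compact perturbation of such a model, and ends
with the examples of \cite{KR}.

\section{The topological form of Levinson's theorem}\label{sec-thm}

We work in $\H=L^2(\R_+,\C^n)$, with two complementary orthogonal
projections $P_e,P_o$ on $\C^n$, and put $J=P_e-P_o$. The line is the
case $n=2$, through the even and odd parts
$\psi_{e/o}(r)=(\psi(r)\pm\psi(-r))/\sqrt2$. A single parity sector is
the case $n=1$.

Let $H=-\d^2/\d r^2+V$, where $V(r)$ is a Hermitian matrix and
\begin{equation}\label{moment}
\int_0^\infty(1+r)\,|V(r)|\,\d r<\infty\ .
\end{equation}
The boundary condition, written as in \cite{Kuch}, is
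\begin{equation}\label{bc}
L\psi:=P\psi(0)+(1-P)\psi'(0)-\Lambda\psi(0)=0\ ,
\end{equation}
with $P$ an orthogonal projection, $\Lambda=\Lambda^*$ and $P\Lambda=0$.
It means that $P\psi(0)=0$ and $(1-P)\psi'(0)=\Lambda\psi(0)$. The
operator $H$ is self-adjoint on the usual domain: $\psi,\psi'$ are
absolutely continuous on bounded intervals, $\psi$ and $-\psi''+V\psi$
lie in $\H$, and $L\psi=0$. The free operator $H_0$ is the case $V=0$,
$\Lambda=0$, $P=P_o$. We write $P_p$ for the projection onto the closed
span of the eigenvectors of $H$, and $N=\Tr(P_p)$. The number $h$ of
\emph{half-bound states} is the dimension of the space of bounded
solutions of $u''=Vu$, $Lu=0$.

Define contractions $F_\pm$ on $\H$ by
\begin{equation*}
[F_\pm g](r)=\tfrac1{\sqrt{2\pi}}\int_0^\infty e^{\pm ikr}g(k)\,\d k\ .
\end{equation*}
Then $F_\pm=\half(\Fc\pm i\Fs)$, where the cosine and sine transforms
are self-adjoint and unitary. The unitary
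\begin{equation*}
\Phi_0=F_-J+F_+=\Fc P_e+i\Fs P_o
\end{equation*}
diagonalizes $H_0$; on the line it is the inverse Fourier transform.
For a matrix function $\xi$ we set $\xi(H_0)=\Phi_0\,\xi(k^2)\,\Phi_0^*$.
Let $A$ generate the dilations, $[e^{itA}g](r)=e^{t/2}g(e^tr)$, and let
\begin{gather*}
R(x)=r_e(x)P_e+r_o(x)P_o\ ,\\
r_e(x)=-\tanh(\pi x)-\frac{i}{\cosh(\pi x)}\ ,\qquad
r_o=\overline{r_e}=\frac1{r_e}\ .
\end{gather*}

The square $\square=[0,\infty]\times[-\infty,\infty]$ has coordinates
$(\lambda,x)$. Its boundary is run through in the order
$B_1=\{\lambda=0\}$, $B_2=\{x=\infty\}$, $B_3=\{\lambda=\infty\}$,
$B_4=\{x=-\infty\}$. The algebra $\E$ of \cite{KR} is generated by the
products $\eta(A)\xi(H_0)$, with $\eta$ scalar and continuous on
$[-\infty,\infty]$, and $\xi$ continuous on $[0,\infty]$. It contains
the compact operators, and the quotient map $q$ sends $\eta(A)\xi(H_0)$
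to the restriction of $\eta(x)\xi(\lambda)$ to $\partial\square$. This
description serves only to give the name $q(\Om)$ to the explicit
function \eqref{symbol} below. Finally, for a continuous path $u$ of
unitary matrices, closed or not, $2\pi\,w(u)$ denotes the increment of a
continuous argument of $\det u$.

\begin{theorem}
Assume \eqref{moment}.

(a) The strong limits $\Om_\pm$ of $e^{itH}e^{-itH_0}$ as
$t\to\pm\infty$ exist and have range projection $1-P_p$, and $N<\infty$.
Moreover $\Om_+^*\Om_-=S(H_0)$, where $S(\lambda)$ is unitary,
continuous on $[0,\infty]$ and $C^1$ on $(0,\infty)$.

(b) The operator $\Om:=\Om_-$ satisfies
\begin{equation}\label{formula}
\Om=1+\half\big(1-R(A)\big)\big(S(H_0)-1\big)+K
\end{equation}
with $K$ Hilbert--Schmidt, and $K=0$ if $V=0$. Hence $\Om\in\E$, and
$q(\Om)$ is the restriction to $\partial\square$ of
\begin{equation}\label{symbol}
\Gamma(\lambda,x)=1+\half\big(1-R(x)\big)\big(S(\lambda)-1\big)\ .
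\end{equation}

(c) This restriction is unitary, and
\begin{equation}\label{lev}
w\big(q(\Om)\big)=\Ind(\Om)=-N\ .
\end{equation}
With $\Gamma_j=\Gamma|_{B_j}$ and $w_j=w(\Gamma_j)$ one has
$\Gamma_2=S$, $\Gamma_4=1$,
\begin{equation}\label{corr}
w_1=\half(h-\tr P_e)\ ,\qquad w_3=\half(\tr P-\tr P_o)\ .
\end{equation}
Consequently, as an improper integral,
\begin{equation}\label{delay}
\frac1{2\pi}\int_0^\infty\tr[iS^*(\lambda)S'(\lambda)]\,\d\lambda
=N+w_1+w_3\ .
\end{equation}
\end{theorem}

The $K$-theoretic identity $\mathrm{ind}[q(\Om)]_1=-[P_p]_0$ of
\cite{KR} follows from (a) and (b) by the definition of the index map.
For matrix potentials, (a) and the classical form \eqref{delay} are
known by other methods \cite{AKW,AW,Weder}, and the wave operators have
been studied in $L^p$ in \cite{WederLp}.

\section{Computing the index}\label{sec-top}

Call a continuous path $s:[0,\infty]\to U(n)$ \emph{admissible} if
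$s(0)$ and $s(\infty)$ are self-adjoint. Our model is the operator
\begin{equation*}
W_s=F_-+F_+s\ ,
\end{equation*}
which superposes the waves $e^{-ikr}+e^{ikr}s(k)$.

We use two textbook facts. (F1) The bounded operators with closed range
of finite codimension form an open set, on which the index, with values
in $\Z\cup\{+\infty\}$, is locally constant \cite[Thm.~IV.5.17]{Kato}.
(F2) The group $U(n)$ is path connected, and a loop $u$ in it with
$w(u)=0$ can be contracted with its base point fixed.

\begin{lemma}\label{lem-index}
If $s$ is admissible, then $W_s$ is Fredholm and
\begin{equation}\label{index}
\Ind(W_s)=w(s)+\tfrac14\tr\big[s(0)-s(\infty)\big]\ .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Unfolding.} Set $s(-k)=s(k)^*$. By admissibility, $s$ is then
continuous on the circle $\R\cup\{\infty\}$. Let
$F:L^2(\R,\C^n)\to\H$ be the inverse Fourier transform followed by
restriction to $\R_+$. Define $E:\H\to L^2(\R,\C^n)$ by
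$[Eg](k)=s(k)g(k)$ and $[Eg](-k)=g(k)$ for $k>0$, and put
$[U_aG](k)=a(k)G(-k)$ for any bounded matrix function $a$. Then
\begin{equation*}
W_s=FE\ ,\qquad E^*E=2\ ,\qquad EE^*=1+U_s\ .
\end{equation*}
So $E$ is an isomorphism onto the space of fixed vectors of $U_s$, and
$W_sW_s^*=1+FU_sF^*$.

Consider the orthonormal basis of $L^2(\R)$ given by
\begin{equation*}
e_j=\frac{z^j}{\sqrt\pi\,(1+ik)}\ ,\qquad z=\frac{1-ik}{1+ik}\ ,
\qquad j\in\Z\ .
\end{equation*}
The only pole of $e_j$ is at $i$ if $j\geq0$, and at $-i$ if $j<0$.
Hence $Fe_j=0$ for $j<0$, while $(Fe_j)_{j\geq0}$ is an orthonormal
basis of $L^2(\R_+)$. Since $e_j(-k)=e_{-1-j}(k)$, we have
\begin{equation}\label{reflect}
U_{z^p}\,e_j=e_{p-1-j}\ ,\qquad p\in\Z\ .
\end{equation}
Thus $FU_{z^p}F^*$ has finite rank. As $s$ is a uniform limit of matrix
Laurent polynomials in $z$, the operator $FU_sF^*$ is compact. The range
of $W_s$ contains that of $W_sW_s^*$, and is therefore closed and of
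finite codimension. Since $\|W_s-W_{\tilde s}\|\leq\|s-\tilde s\|_\infty$,
(F1) shows that $\Ind(W_s)$ is invariant under homotopies of admissible
paths.

\emph{Counting.} Let $n=1$ and $s=\epsilon z^p$ with $\epsilon=\pm1$. By
\eqref{reflect}, the fixed vectors of $U_s$ have the orthogonal basis
$e_j+\epsilon\,e_{p-1-j}$, $j\geq j_0$, where
\begin{equation*}
j_0=\tfrac p2\quad(p\text{ even})\ ,\qquad
j_0=\tfrac{p-\epsilon}2\quad(p\text{ odd})\ .
\end{equation*}
For all $j\geq M$, with $M$ large, $F$ sends the $j$-th of these vectors
to $Fe_j$. So $W_s$ maps a closed subspace of codimension $M-j_0$
bijectively onto one of codimension $M$, and $\Ind(W_s)=-j_0$. This is
\eqref{index}, because $w(s)=-p/2$, $s(0)=\epsilon$ and
$s(\infty)=(-1)^p\epsilon$. By additivity, \eqref{index} holds for every
path $\diag(\epsilon_1z^{p_1},\dots,\epsilon_nz^{p_n})$.

\emph{Deforming.} Given any admissible $s$, choose a continuous path $u$
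in $U(n)$ such that $s_1=usu^*$ has diagonal end points. Deforming $u$
to the constant $1$ joins $s_1$ to $s$ through admissible paths. Next
choose $s_2=\diag(\epsilon_lz^{p_l})$ with the same end points as $s_1$.
After adding an even integer to $p_1$ we also have $w(s_2)=w(s_1)$. By
(F2) applied to the loop $s_1s_2^*$, the paths $s_1$ and $s_2$ are
homotopic with fixed end points. Neither side of \eqref{index} has
changed between $s$ and $s_2$.
\end{proof}

The scheme of this proof is that of the classical index theorem for
Toeplitz operators \cite{Douglas}, and the compactness step is the easy
half of Hartman's theorem on Hankel operators \cite{Hartman}. Related
normal forms occur in Ehrhardt's factorization theory for Toeplitz plus
Hankel operators \cite{Ehr}.

\section{Computing the symbol}\label{sec-sym}

We now recognize the right-hand side of \eqref{index} as a winding
number on $\partial\square$. The first step is a short derivation of an
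identity from \cite{KR06,KR2}.

\begin{lemma}\label{lem-R}
$F_+\Phi_0^*=\half\big(1-R(A)\big)$.
\end{lemma}

\begin{proof}
The unitary Mellin transform
$g\mapsto(2\pi)^{-1/2}\int_0^\infty r^{-1/2-ix}g(r)\,\d r$ turns $A$
into multiplication by $x$. On $L^2(\R_+)$ the operator $\Fs\Fc$
commutes with dilations, so it equals $\varphi(A)$ for a bounded function
$\varphi$. It maps $1/(1+r^2)$ to $r/(1+r^2)$, as these are the cosine
and sine transforms of $\sqrt{\pi/2}\,e^{-k}$. Euler's integral
\begin{equation*}
\int_0^\infty\frac{r^{\zeta-1}}{1+r^2}\,\d r
=\frac{\pi}{2\sin(\pi\zeta/2)}\ ,\qquad 0<\mathrm{Re}\,\zeta<2\ ,
\end{equation*}
at $\zeta=\half-ix$ and $\zeta=\frac32-ix$ gives
$\varphi(x)=\tan(\frac\pi4-\frac{i\pi x}2)=ir_e(x)$. Hence
$\Fs\Fc=ir_e(A)$ and, by taking adjoints, $\Fc\Fs=-ir_o(A)$. Insert
these in $F_+\Phi_0^*=\half(\Fc+i\Fs)(\Fc P_e-i\Fs P_o)$.
\end{proof}

Let $s$ be admissible, put $S(k^2)=s(k)J$, and define $\Gamma$ by
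\eqref{symbol}. Since $W_sJ=\Phi_0+F_+(sJ-1)$, Lemma \ref{lem-R} gives
\begin{equation}\label{model}
W_sJ\Phi_0^*=1+\half\big(1-R(A)\big)\big(S(H_0)-1\big)\ .
\end{equation}

\begin{lemma}\label{lem-wind}
The function $\Gamma$ is unitary on $\partial\square$, with
$\Gamma_2=S$, $\Gamma_4=1$ and
\begin{equation*}
w_1=\tfrac14\tr\big[s(0)-J\big]\ ,\qquad
w_3=-\tfrac14\tr\big[s(\infty)-J\big]\ .
\end{equation*}
In particular $w(\Gamma|_{\partial\square})=\Ind(W_s)$.
\end{lemma}

\begin{proof}
From $R(\pm\infty)=\mp1$ we get $\Gamma_2=S$ and $\Gamma_4=1$, so
$w_2=w(s)$ and $w_4=0$. Write $s(0)=Q_+-Q_-$ with complementary
orthogonal projections $Q_\pm$. Then
\begin{align*}
\Gamma_1J&=\half(1+R)J+\half(1-R)(Q_+-Q_-)\\
&=(P_e-r_oP_o)(Q_++r_eQ_-)\ ,
\end{align*}
as one checks by multiplying with $P_{e/o}$ on the left and $Q_\pm$ on
the right. Both factors are unitary. As $x$ increases, $r_e$ runs from
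$1$ to $-1$ along the lower half of the unit circle. Thus
$w(r_e)=-\half=-w(r_o)$, and
$w_1=\half\tr[P_o-Q_-]=\frac14\tr[s(0)-J]$. The same computation applies
on $B_3$, where $x$ decreases. The sum of the $w_j$ is the right-hand
side of \eqref{index}.
\end{proof}

\section{One dimensional scattering}\label{sec-scat}

It remains to attach an admissible path to $H$ and to compare $\Om$ with
\eqref{model}. Constants $C$ below depend only on $V$ and $n$.

We start with the standard construction of the Jost solutions. For
$k\in\R$ let $D_k(t)=\int_0^te^{2ik\tau}\d\tau$, and consider the matrix
equation
\begin{equation}\label{volterra}
m_k(r)=1+\int_r^\infty D_k(y-r)V(y)m_k(y)\,\d y\ .
\end{equation}
For $0\leq t\leq y$ we have $|D_k(t)|\leq\min(y,|k|^{-1})$. So the
$j$-th power of the integral operator has norm at most $\mu^j/j!$ on
bounded functions, where $\mu=\int_0^\infty y|V(y)|\d y$. Hence
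\eqref{volterra} has a unique bounded solution, which is continuous in
$k$ and satisfies $|m_k|\leq e^\mu$. Its derivative in $r$ is
$m_k'(r)=-\int_r^\infty e^{2ik(y-r)}V(y)m_k(y)\d y$, and therefore
\begin{equation}\label{bounds}
\begin{split}
|m_k(r)-1|&\leq C\int_r^\infty\min(y,|k|^{-1})\,|V(y)|\,\d y\ ,\\
|m_k'(r)|&\leq C\int_r^\infty|V(y)|\,\d y\ .
\end{split}
\end{equation}
In particular, uniformly in $k$,
\begin{equation}\label{uniform}
m_k(r)\to1\ ,\quad r\,m_k'(r)\to0\qquad(r\to\infty)\ .
\end{equation}
Since $|\partial_kD_k(t)|\leq2t/|k|$, the Neumann series may be
differentiated termwise in $k\neq0$, with $|\partial_km_k|\leq C/|k|$.
By \eqref{moment}, $m_k(0)$ and $m_k'(0)$ are thus continuous on $\R$
and $C^1$ away from $0$. The function $f_k(r)=e^{ikr}m_k(r)$ solves
$-f_k''+Vf_k=k^2f_k$.

If $u$ is a bounded solution of $u''=Vu$, then $u'$ has a limit at
infinity, which must be $0$. Integrating twice gives
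$u(r)=u(\infty)+\int_r^\infty(y-r)V(y)u(y)\d y$, so that by uniqueness
\begin{equation}\label{bounded}
u=f_0\,u(\infty)\ .
\end{equation}
Hence $h=\tr Q$, where $Q$ is the orthogonal projection onto the kernel
of the matrix $Lf_0$.

\subsection{The scattering matrix}

Let $[\phi,\psi]=\phi^*\psi'-(\phi')^*\psi$. If $\phi$ and $\psi$
satisfy \eqref{bc}, both terms equal $\phi(0)^*\Lambda\psi(0)$ at $r=0$,
so $[\phi,\psi](0)=0$.

Fix $k>0$ and let $\psi=f_{-k}a+f_kb$ with $a,b\in\C^n$. The Wronskian
$[\psi,\psi]$ is constant, and by \eqref{uniform} it equals
$2ik(|b|^2-|a|^2)$. So $L\psi=0$ forces $|a|=|b|$. The case $a=0$ shows
that $Lf_k$ is invertible. If we put
\begin{equation*}
s(k)=-(Lf_k)^{-1}Lf_{-k}\ ,\qquad\Psi_k=f_{-k}+f_k\,s(k)\ ,
\end{equation*}
then $L\Psi_k=0$, and so $s(k)$ is unitary. It is $C^1$ on $(0,\infty)$,
and $|\Psi_k(r)|\leq C$.

The limits of $s$ were obtained in \cite{AK,AKW,AW} through asymptotic
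expansions. The low energy analysis there also uses Wronskians built
from zero energy solutions. We avoid the expansions by using the
compactness of $U(n)$ and by evaluating the Wronskian at a distance of
order $1/k$.

\begin{lemma}\label{lem-limits}
The path $s$ is admissible, with $s(0)=2Q-1$ and $s(\infty)=1-2P$.
\end{lemma}

\begin{proof}
Since $U(n)$ is compact, it suffices to identify the limit $\sigma$ of
$s(k)$ along any sequence $k\to\infty$ or $k\to0$ on which it converges.

Let $k\to\infty$. By \eqref{bounds}, $\Psi_k(0)\to\sigma+1$ and
$\Psi_k'(0)/(ik)\to\sigma-1$. The boundary condition gives
$P(\sigma+1)=0$ and $(1-P)(\sigma-1)=0$, that is, $\sigma=1-2P$.

Let $k\to0$. From $L\Psi_k=0$ we get $(Lf_0)(1+\sigma)=0$, that is,
$(1-Q)(1+\sigma)=0$. The bounded matrix solution $u=f_0Q$ satisfies
\eqref{bc}, and $[u,\Psi_k]'=-k^2u^*\Psi_k$. Hence
\begin{equation*}
\big|k^{-1}[u,\Psi_k](r)\big|\leq Ckr\ .
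\end{equation*}
Fix $\theta>0$ and take $r=\theta/k$. At this point \eqref{uniform}
gives $u\to Q$, $u'/k\to0$ and
$\Psi_k'/k\to i(e^{i\theta}\sigma-e^{-i\theta})$. Therefore
\begin{equation*}
\big|Q(e^{i\theta}\sigma-e^{-i\theta})\big|\leq C\theta\ .
\end{equation*}
Letting $\theta\to0$ we find $Q(\sigma-1)=0$. The two relations together
say that $\sigma=2Q-1$.
\end{proof}

\subsection{The wave operators}

For $g\in C_c^\infty((0,\infty),\C^n)$ set
\begin{equation*}
[\Phi g](r)=\tfrac1{\sqrt{2\pi}}\int_0^\infty\Psi_k(r)Jg(k)\,\d k\ .
\end{equation*}

\begin{lemma}\label{lem-HS}
$\Phi=W_sJ+K_0$, where $K_0$ is Hilbert--Schmidt and vanishes if $V=0$.
\end{lemma}

\begin{proof}
As $s(k)$ is unitary, the kernel of $K_0$ is bounded by
$|m_k(r)-1|+|m_{-k}(r)-1|$. For fixed $y$, the function
$1_{\{r<y\}}\min(y,k^{-1})$ has norm $\sqrt2\,y$ in
$L^2(\R_+^2,\d r\,\d k)$. By \eqref{bounds} and Minkowski's inequality,
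the $L^2$-norm of the kernel is at most
$C\int_0^\infty y\,|V(y)|\,\d y$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We first identify $\Om_\pm$ by the usual non-stationary phase argument
(compare \cite[Ch.~4]{Yaf}). For $g$ as above, differentiation under the
integral shows that $\Phi g$ lies in the domain of $H$ and that
$H\Phi g=\Phi k^2g$. Hence $\Phi e^{-itk^2}g$ solves the Schr\"odinger
equation, and by density
\begin{equation}\label{intertwine}
e^{-itH}\Phi=\Phi\,e^{-itk^2}\ .
\end{equation}
For $\mp t>0$ the phase $\pm kr-tk^2$ has $k$-derivative
$\pm(r+2k|t|)$. One integration by parts gives
$[F_\pm e^{-itk^2}g](r)=O\big((r+|t|)^{-1}\big)$, so that
$F_\pm e^{-itk^2}\to0$ strongly as $t\to\mp\infty$. Also
$K_0e^{-itk^2}\to0$ strongly as $|t|\to\infty$, because $K_0$ is compact
and $e^{-itk^2}\to0$ weakly. Now Lemma \ref{lem-HS} can be written in
the two ways
\begin{align*}
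\Phi-\Phi_0&=F_+(sJ-1)+K_0\ ,\\
\Phi-\Phi_0\,sJ&=F_-J(1-sJ)+K_0\ .
\end{align*}
Multiply by $e^{itH}$ on the left and by $e^{-itk^2}$ on the right, and
use \eqref{intertwine}. Let $t\to-\infty$ in the first line and
$t\to+\infty$ in the second. Since $\Phi_0$ and $sJ$ are unitary, both
wave operators exist, and
\begin{equation*}
\Om_-\Phi_0=\Phi=\Om_+\Phi_0\,sJ\ .
\end{equation*}
They are isometries, being strong limits of unitaries. They have the
same range, and $\Om_+^*\Om_-=S(H_0)$ with $S(k^2)=s(k)J$. Part (b) now
follows from \eqref{model}, with $K=K_0\Phi_0^*$.

By Lemmas \ref{lem-index}, \ref{lem-limits} and \ref{lem-HS}, $\Om$ is
Fredholm and $\Ind(\Om)=\Ind(W_s)$. By \eqref{intertwine} its range
reduces $H$, and there $H$ is unitarily equivalent to $H_0$, which has
no eigenvector. The orthogonal complement of the range is finite
dimensional, so it is spanned by eigenvectors of $H$. Hence
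$\Om\Om^*=1-P_p$ and $\Ind(\Om)=-N$. This proves (a).

Lemma \ref{lem-wind} now yields \eqref{lev}, and together with Lemma
\ref{lem-limits} it yields \eqref{corr}. The left-hand side of
\eqref{delay} is $-w_2$, so (c) is proved.
\end{proof}

The observation that a formula like \eqref{formula} excludes singular
continuous spectrum and infinitely many bound states is due to Inoue
\cite{Inoue}.

\subsection{Point interactions}

Here $V=0$, so \eqref{formula} holds on the line with $K=0$. The
$\delta$-interaction leaves the odd sector free and imposes
$2\psi_e'(0)=\alpha\psi_e(0)$ in the even one. The $\delta'$-interaction
leaves the even sector free and imposes $\beta\psi_o'(0)=2\psi_o(0)$ in
the odd one. The values $\alpha=\infty$ and $\beta=\infty$ stand for the
Dirichlet and the Neumann condition, respectively. With $f_k=e^{ikr}$ we
obtain
\begin{equation*}
S_e(k^2)=\frac{2k-i\alpha}{2k+i\alpha}\ ,\qquad
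S_o(k^2)=\frac{2+i\beta k}{2-i\beta k}\ .
\end{equation*}
The Theorem, applied with $n=1$ to the non-trivial sector, gives back
the values listed in \cite{KR}:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $h$ & $P$ & $\Gamma_1$ & $\Gamma_3$ & $w_1$ & $w_2$ & $w_3$ & $N$\\
\hline\hline
$\alpha<0$ & $0$ & $0$ & $r_e$ & $1$ & $-\half$ & $-\half$ & $0$ & $1$\\ \hline
$\alpha=0$ & $1$ & $0$ & $1$ & $1$ & $0$ & $0$ & $0$ & $0$\\ \hline
$\alpha>0$ & $0$ & $0$ & $r_e$ & $1$ & $-\half$ & $\half$ & $0$ & $0$\\ \hline
$\alpha=\infty$ & $0$ & $1$ & $r_e$ & $r_e$ & $-\half$ & $0$ & $\half$ & $0$\\
\hline\hline
$\beta<0$ & $0$ & $0$ & $1$ & $r_o$ & $0$ & $-\half$ & $-\half$ & $1$\\ \hline
$\beta=0$ & $0$ & $1$ & $1$ & $1$ & $0$ & $0$ & $0$ & $0$\\ \hline
$\beta>0$ & $0$ & $0$ & $1$ & $r_o$ & $0$ & $\half$ & $-\half$ & $0$\\ \hline
$\beta=\infty$ & $1$ & $0$ & $r_o$ & $r_o$ & $\half$ & $0$ & $-\half$ & $0$\\
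\hline
\end{tabular}
\end{center}

\subsection{Potential scattering}

Let $v$ be a real potential on $\R$ with
$\int(1+|y|)|v(y)|\d y<\infty$. This includes every decay rate $\rho>2$.
It corresponds to $P=P_o$, $\Lambda=0$ and
\begin{equation*}
V=\begin{pmatrix}v_+&v_-\\ v_-&v_+\end{pmatrix},\qquad
v_\pm(r)=\half\big(v(r)\pm v(-r)\big)\ .
\end{equation*}
Thus $S(\infty)=1$ and $\Gamma_3=1$. A half-bound state is a bounded
solution of $u''=vu$ on $\R$. By the scalar case of \eqref{bounded} it
is determined by either of its limits $u(\pm\infty)$, so $h\leq1$.

In the generic case $h=0$ we get $S(0)=-J=\diag(-1,1)$ and $w_1=-\half$.
In the exceptional case $h=1$ we get $w_1=0$. The number
$\gamma=u(+\infty)/u(-\infty)$ is then real and non-zero, $Q$ projects
onto the vector $(\gamma+1,\gamma-1)$, and
\begin{equation*}
S(0)=(2Q-1)J=\frac1{\gamma^2+1}
\begin{pmatrix}2\gamma&1-\gamma^2\\ \gamma^2-1&2\gamma\end{pmatrix}.
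\end{equation*}
This is the matrix which \cite{KR} takes from \cite{AK}. The integrated
time delay \eqref{delay} equals $N-\half$ in the generic case and $N$ in
the exceptional one.

If $v$ is even, then $V$ is diagonal and the Theorem applies to each
sector. The integrated time delay is $N_e+\half(h_e-1)$ in the even
sector and $N_o+\half h_o$ in the odd one, where $h_e+h_o=h\leq1$.

\section{Conclusion}

Point interactions, potentials and parity sectors on the line all fall
under one argument, which gives the results of \cite{KR} for these
systems under a weaker decay assumption. The only threshold information
needed for the index theorem is that $s$ has self-adjoint limits at $0$
and $\infty$. The half-integers in \eqref{index} then have a
combinatorial origin: for odd $p$ the reflection $j\mapsto p-1-j$ has a
fixed point, and the sign of $s(0)$ decides whether it is counted.

\begin{thebibliography}{99}

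\bibitem{KR} J.~Kellendonk and S.~Richard, \emph{The topological meaning
of Levinson's theorem, half-bound states included}, J.~Phys.~A
\textbf{41}, 295207 (2008); arXiv:0712.2339.

\bibitem{KR2} J.~Kellendonk and S.~Richard, \emph{On the structure of
the wave operators in one dimensional potential scattering}, Math. Phys.
Electron.~J. \textbf{14} (2008); arXiv:0808.1564.

\bibitem{Rich} S.~Richard, \emph{Levinson's theorem: an index theorem in
scattering theory}, arXiv:1506.08602.

\bibitem{AK} T.~Aktosun and M.~Klaus, \emph{Small-energy asymptotics for
the Schr\"odinger equation on the line}, Inverse Problems \textbf{17},
619 (2001).

\bibitem{Inoue} H.~Inoue, \emph{Explicit formula for Schr\"odinger wave
operators on the half-line for potentials up to optimal decay},
J.~Funct. Anal. \textbf{279} (2020); arXiv:1903.04242.

\bibitem{KR06} J.~Kellendonk and S.~Richard, \emph{Levinson's theorem
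for Schr\"odinger operators with point interaction: a topological
approach}, J.~Phys.~A \textbf{39}, 14397 (2006); arXiv:math-ph/0607042.

\bibitem{AR} A.~Alexander and A.~Rennie, \emph{Levinson's theorem as an
index pairing}, arXiv:2304.04905.

\bibitem{ACLR} A.~Alexander, A.~Carey, G.~Levitina and A.~Rennie,
\emph{Analytic spectral flow formula for unitaries and Levinson's
theorem}, arXiv:2604.22451.

\bibitem{Kuch} P.~Kuchment, \emph{Quantum graphs I. Some basic
structures}, Waves Random Media \textbf{14}, S107 (2004).

\bibitem{AKW} T.~Aktosun, M.~Klaus and R.~Weder, \emph{Small-energy
analysis for the selfadjoint matrix Schr\"odinger operator on the half
line}, J.~Math. Phys. \textbf{52}, 102101 (2011); arXiv:1105.1794.

\bibitem{AW} T.~Aktosun and R.~Weder, \emph{High-energy analysis and
Levinson's theorem for the selfadjoint matrix Schr\"odinger operator on
the half line}, J.~Math. Phys. \textbf{54}, 012108 (2013);
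arXiv:1206.2986.

\bibitem{Weder} R.~Weder, \emph{Scattering theory for the matrix
Schr\"odinger operator on the half line with general boundary
conditions}, arXiv:1505.01879.

\bibitem{WederLp} R.~Weder, \emph{The $L^p$ boundedness of the wave
operators for matrix Schr\"odinger equations}, arXiv:1912.12793.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed. (Springer, 1976).

\bibitem{Douglas} R.~G.~Douglas, \emph{Banach Algebra Techniques in
Operator Theory} (Academic Press, 1972), Ch.~7.

\bibitem{Hartman} P.~Hartman, \emph{On completely continuous Hankel
matrices}, Proc. Amer. Math. Soc. \textbf{9}, 862 (1958).

\bibitem{Ehr} T.~Ehrhardt, \emph{Invertibility of Toeplitz + Hankel
operators and singular integral operators with flip: the case of smooth
generating functions}, arXiv:math/0002027.

\bibitem{Yaf} D.~R.~Yafaev, \emph{Mathematical Scattering Theory:
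Analytic Theory} (Amer. Math. Soc., 2010).

\end{thebibliography}

\end{document}
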